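\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Complete Intersection Theorem for Lagrangians]{A Tur\'an theorem for partial extensions via a Complete Intersection Theorem for Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K^{(r)}_{a,b}$ be the $r$-uniform hypergraph obtained from two disjoint edges by fixing $a$ vertices of the first and $b$ vertices of the second, and enlarging each of the $ab$ pairs between them to an edge using new vertices. We determine its Tur\'an number for all large $n$ whenever its Tur\'an density is positive. The case $a=b=r$ is due to Hefetz and Keevash and to Bene Watts, Norin and Yepremyan. The main step is to prove that, for all $r$ and $t$, Frankl families maximize the Lagrangian among $t$-intersecting $r$-graphs. This confirms a conjecture of Bene Watts, Norin and Yepremyan.
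\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} is an $r$-uniform hypergraph, which we identify with its set of edges. The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $n$-vertex $r$-graph with no copy of $F$, and the \emph{Tur\'an density} of $F$ is $\pi(F)=\lim_{n\to\infty}\ex(n,F)/\binom nr$.

For $1\le a\le b\le r$ we define an $r$-graph $K^{(r)}_{a,b}$ as follows. Start with disjoint edges $e$ and $f$, and fix $e'\subseteq e$ and $f'\subseteq f$ with $|e'|=a$ and $|f'|=b$. For every $u\in e'$ and $u'\in f'$ add a \emph{cross edge} consisting of $u$, $u'$ and $r-2$ new vertices. Thus $K^{(r)}_{r,r}$ is the \emph{extension} of a matching of size two. At the other extreme, $K^{(r)}_{1,r}$ is the generalized fan of Mubayi and Pikhurko~\cite{MP} with a pendant edge. The Tur\'an number of $K^{(r)}_{r,r}$ was found by Hefetz and Keevash for $r=3$ and by Bene Watts, Norin and Yepremyan for $r\geq4$. Wu, Peng and Chen~\cite{WPC} obtained the case $r=4$ independently.

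\begin{thm}[\cite{HK,BNY}]\label{t:old}
Let $H$ be a $K^{(r)}_{r,r}$-free $r$-graph of maximum size on $n$ vertices, where $n$ is large. If $r=3$ then $H$ is a balanced blowup of the complete $3$-graph on five vertices. If $r\ge4$ then there is a set of vertices which meets every edge of $H$ exactly once.
\end{thm}

The two answers are the ends of one sequence of constructions. Let $1\le t\le r$ and $0\le i\le r-t$, and partition a vertex set into parts $V_1,\dots,V_{t+2i},V_\infty$. The corresponding \emph{Frankl blowup} consists of all $r$-sets which meet at least $t+i$ of the parts $V_1,\dots,V_{t+2i}$ and have at most one vertex in each of these $t+2i$ parts. Let $\ff_{r,t}(n)$ be the largest size of a Frankl blowup on $n$ vertices, over all $i$ and all partitions. Then $\ff_{r,t}(n)=\lambda_{r,t}n^r+O(n^{r-1})$, where
\begin{equation}\label{e:lambda}
\lambda_{r,t}=\max_{0\le i\le r-t}\ \max_{0\le x\le \frac1{t+2i}}P_i(x),\qquad
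P_i(x)=\sum_{j=t+i}^{r}\binom{t+2i}{j}x^j\,\frac{(1-(t+2i)x)^{r-j}}{(r-j)!}.
\end{equation}
We call $i$ \emph{optimal} if it attains the outer maximum.

If $a+b\le r$ then $K^{(r)}_{a,b}$ is $r$-partite, and so its Tur\'an density is zero~\cite{Erd}. Our main result settles all the other cases.

\begin{thm}\label{t:main}
Let $r\ge3$ and $1\le a\le b\le r$ with $a+b>r$, and let $t=2r+1-a-b$. There is $n_0=n_0(r)$ such that
\[\ex(n,K^{(r)}_{a,b})=\ff_{r,t}(n)\]
for all $n\ge n_0$, and every extremal $r$-graph is a Frankl blowup. In particular, $\pi(K^{(r)}_{a,b})=r!\,\lambda_{r,t}$.
\end{thm}

Like Theorem~\ref{t:old}, this rests on a result about Lagrangians, whose use in hypergraph Tur\'an problems goes back to~\cite{FR,Sid}. The \emph{Lagrangian} $\lambda(H)$ is the maximum of $\sum_{e\in H}\prod_{v\in e}p_v$ over probability distributions $p$ on $V(H)$. A set system is \emph{$t$-intersecting} if any two of its members, not necessarily distinct, share at least $t$ elements. We say that $H$ is \emph{$F$-hom-free} if no map $V(F)\to V(H)$ sends every edge of $F$ onto an edge of $H$, and that $H$ \emph{covers pairs} if any two of its vertices lie in a common edge.

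\begin{lem}\label{l:hom}
Let $r,a,b,t$ be as in Theorem~\ref{t:main}. Every Frankl blowup is $K^{(r)}_{a,b}$-free, and every $K^{(r)}_{a,b}$-hom-free $r$-graph which covers pairs is $t$-intersecting.
\end{lem}

\begin{proof}
In a copy of $K^{(r)}_{a,b}$ in a Frankl blowup, at least $t$ of the parts $V_1,\dots,V_{t+2i}$ meet both $e$ and $f$. Only $2r-a-b=t-1$ vertices of $e\cup f$ lie outside $e'\cup f'$, so one of these parts meets both $e'$ and $f'$. No cross edge can contain the resulting pair.

If two edges share fewer than $t$ vertices, then their union has at least $a+b$ vertices, and they have disjoint subsets of sizes $a$ and $b$. When all pairs are covered this gives a homomorphism from $K^{(r)}_{a,b}$.
\end{proof}

We therefore need the largest Lagrangian of a $t$-intersecting $r$-graph. For $t=1$ it was found in~\cite{HK} when $r=3$, and it is given by the next theorem when $r\ge 4$.

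\begin{thm}[\cite{BNY}]\label{t:BNY}
For $r\ge4$ there is $c_r>0$ such that $r!\,\lambda(H)<(1-1/r)^{r-1}-c_r$ for every intersecting $r$-graph $H$ whose edges have no common vertex.
\end{thm}

Bene Watts, Norin and Yepremyan~\cite[Conjecture 4.1]{BNY} conjectured that for general $t$ the answer is given by the Frankl families, as it is in the Complete Intersection Theorem of Ahlswede and Khachatrian~\cite{AK}. We prove their conjecture, together with a description of the nearly extremal $r$-graphs.

\begin{thm}\label{t:lag}
Let $r\ge2$ and $1\le t\le r$. Every $t$-intersecting $r$-graph $H$ satisfies $\lambda(H)\le\lambda_{r,t}$, and this is best possible. Moreover, there is $c=c(r)>0$ with the following property. If $\lambda(H)>\lambda_{r,t}-c$, then there are an optimal $i$ and a set $S$ of $t+2i$ vertices such that $|e\cap S|\ge t+i$ for all $e\in H$.
\end{thm}

Later work on related Lagrangian problems has treated larger matchings for $r=3,4$~\cite{JPW,Wu,YP}, and a single forbidden intersection size for some small $r$~\cite{Jen,WP}. Results of the latter kind cover a few individual pairs $(r,t)$ with $t\geq2$. There are also intersection theorems for a prescribed product measure~\cite{Fil,WF} and for the spectral radius~\cite{CLZ}. In Theorem~\ref{t:lag} the measure is arbitrary, and it is optimized together with the family.

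Our proof uses the weighted set systems of~\cite{BNY} and two operations of Ahlswede and Khachatrian. \emph{Pulling} removes the last relevant vertex; it comes from~\cite{AK} and was adapted to Lagrangians for $t=1$ in~\cite{BNY}. \emph{Pushing}~\cite{AK2} enlarges the initial segment on which the family is symmetric. Each operation must choose an intersecting subfamily from a middle layer, and the classical averaging argument for this is too weak when the weights are unequal. We replace it by Lemma~\ref{l:select}, and show that if pushing does not increase the weight then the middle layer contains a subfamily heavy enough for pulling.

Section~\ref{s:lag} contains the proof of Theorem~\ref{t:lag}, and Section~\ref{s:stab} deduces Theorem~\ref{t:main} by the stability method.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $[m,n]=\{m,\dots,n\}$, and abbreviate $e\cup\{v\}$ and $e\setminus\{v\}$ to $e+v$ and $e-v$. The \emph{link} of a vertex $v$ in $H$ is $L_H(v)=\{e-v: v\in e\in H\}$. The $j$th elementary symmetric polynomial is denoted by $\sigma_j$. We use the following form of Maclaurin's inequality: on nonnegative variables with a given positive sum, $\sigma_j$ is largest when the variables are equal, and only then if $j\geq2$ and there are at least $j$ variables.

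\section{Maximum Lagrangian of $t$-intersecting $r$-graphs}\label{s:lag}

Fix $r\ge2$ and $1\le t\le r$. Following~\cite{BNY}, a \emph{weighted system} is a triple $(G,s,p)$, where $G$ is a $t$-intersecting family of subsets of $[s]$ of size at most $r$, and $p$ is a probability distribution on $[s]\cup\{\infty\}$. For $e\in G$ put
\[m(e)=r-|e|,\qquad w_p(e)=\frac{p_\infty^{m(e)}}{m(e)!}\prod_{v\in e}p_v,\]
and let $w_p(G)=\sum_{e\in G}w_p(e)$. Then $r!\,w_p(G)$ is the probability that $r$ independent samples from $p$ repeat no element of $[s]$, and that the elements of $[s]$ among them form a member of $G$. Replacing $\infty$ by many light vertices shows that $w_p(G)$ is a limit of values of Lagrangian polynomials of $t$-intersecting $r$-graphs. Let
\[F_i=\{e\subseteq[t+2i]: t+i\le|e|\le r\}.\]
If $p_1=\dots=p_{t+2i}=x$ then $w_p(F_i)=P_i(x)$. We first record a well-known fact.

\begin{lem}\label{l:kernel}
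There is $s_0=s_0(r)$ such that, for every $t$-intersecting family $G$ of sets of size at most $r$, some set $S$ with $|S|\le s_0$ satisfies $|e\cap f\cap S|\ge t$ for all $e,f\in G$.
\end{lem}

\begin{proof}
We may assume that $G$ is maximal on its ground set. Suppose that $r+1$ inclusion-minimal members of $G$ form a sunflower with core $Y$. Every $f\in G$ misses a petal, so $|f\cap Y|\ge t$. Hence $Y\in G$, contrary to minimality. By the sunflower lemma~\cite{ER} there are boundedly many minimal members, and we let $S$ be their union.
\end{proof}

Passing to the traces on $S$, and adding the probability of all other vertices to $p_\infty$, does not decrease the weight. So by compactness there is a weighted system of maximum weight. We denote this weight by $W$ and call systems of weight $W$ \emph{optimal}.

A family $G$ is \emph{shifted} if $e-v+u\in G$ whenever $v\in e\in G$, $u\notin e$ and $u<v$. It is \emph{monotone} if $e+v\in G$ whenever $e\in G$, $|e|<r$ and $v\in[s]$. The standard compressions~\cite{Fra} turn a $t$-intersecting family into a shifted $t$-intersecting family with the same number of sets of each size. If $p_1\ge\dots\ge p_s$, they do not decrease the total weight of the sets of any given size. Adding all supersets of size at most $r$ then makes the family monotone and keeps it shifted. We refer to these two steps as \emph{normalizing}.

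A \emph{target} is an optimal system $(G,s,p)$ with $G$ shifted and monotone and $p_1\ge\dots\ge p_s>0$. Any optimal system becomes a target once we delete the vertices of probability zero together with the sets containing them, reorder the other vertices, and normalize. The main result of this section identifies the targets.

\begin{thm}\label{t:target}
If $(G,s,p)$ is a target, then $s=t+2i$ for some $i$, $G=F_i$ and $p_1=\dots=p_s$. Moreover, either $i=r-t$ and $p_\infty=0$, or $i\le r-t-2$ and $p_\infty>0$.
\end{thm}

\begin{corollary}\label{c:opt}
We have $W=\lambda_{r,t}$. If $(G,s,p)$ is optimal and $S=\{v\in[s]:p_v>0\}$, then $|S|=t+2i$ for an optimal $i$, the family $G$ contains every $(t+i)$-subset of $S$, and $|e\cap S|\ge t+i$ for all $e\in G$.
\end{corollary}

\begin{proof}
The members of $G$ contained in $S$ normalize to $F_i$. Normalizing does not change the number of sets of the smallest size, so $G$ contains all $(t+i)$-subsets of $S$. A set with fewer than $t+i$ elements in $S$ meets one of them in fewer than $t$ elements.
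\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lag} assuming Theorem~\ref{t:target}]
Clearly $\lambda(H)\le W=\lambda_{r,t}$, and we have seen that $W$ is approached by Lagrangians. Let $G$ be the family of traces of $H$ on the set given by Lemma~\ref{l:kernel}, so that $\lambda(H)\le\max_pw_p(G)$. The right side takes finitely many values as $H$ varies. Hence it equals $W$ whenever $\lambda(H)>W-c$, for a suitable $c>0$, and Corollary~\ref{c:opt} applies.
\end{proof}

We now describe pulling. Let $(G,s,p)$ be a weighted system with $G$ shifted, and put $N=2r-t-s$. Then
\begin{equation}\label{e:tight}
\text{if $e,f\in G$, $s\in e\cap f$ and $|e\cap f|=t$, then $e\cup f=[s]$ and $m(e)+m(f)=N$.}
\end{equation}
Indeed, otherwise we could replace $s$ in $e$ by a vertex outside $e\cup f$. Let $\bar p$ be the distribution on $[s-1]\cup\{\infty\}$ obtained by adding $p_s$ to $p_\infty$.

Assume further that $G$ is monotone and $p_s,p_\infty>0$. Write $w=w_p$ and
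\begin{gather*}
\xi=p_s/p_\infty,\qquad A=\{e\in G:s\notin e\},\qquad B=\{e\in G: s\in e,\ e-s\notin G\},\\
B_m=\{e\in B:m(e)=m\},\qquad \beta_m=w(B_m),\qquad R_m=\frac{(1+\xi)^{m+1}}{(m+1)\xi}.
\end{gather*}
Grouping $e\in A$ with $e+s$ gives
\begin{equation}\label{e:old}
w(G)=\sum_{e\in A}(1+m(e)\xi)\,w(e)+\sum_m\beta_m.
\end{equation}
Call $I\subseteq B$ \emph{admissible} if $|e\cap f|>t$ for all $e,f\in I$. Then $G_I=A\cup\{e-s:e\in I\}$ is $t$-intersecting, and we call $(G_I,s-1,\bar p)$ a \emph{pull} of $(G,s,p)$.

Suppose that we are given \emph{rates} $\theta_m\in[0,1]$ for $m\ne N/2$, with $\theta_m+\theta_{N-m}\le1$ whenever $0\le m\le N$. If $N\ge0$ is even, suppose also that we are given an admissible $I_*\subseteq B_{N/2}$, and let $\theta_{N/2}$ satisfy $w(I_*)=\theta_{N/2}\beta_{N/2}$. Choose $I$ at random so that it contains $I_*$, contains each other $B_m$ with probability $\theta_m$, and never contains both $B_m$ and $B_{N-m}$ for $m\neq N/2$. By~\eqref{e:tight} it is admissible, and
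\begin{equation}\label{e:new}
\mathbb E\,w_{\bar p}(G_I)=\sum_{e\in A}(1+\xi)^{m(e)}w(e)+\sum_m\theta_mR_m\beta_m.
\end{equation}

\begin{lem}\label{l:rates}
We have $R_m\ge(1+1/m)^m$ for $m\ge1$. If $m\ne m'$ and $m+m'\ge2$, then $1/R_m+1/R_{m'}<1$. In particular, for $N\ge2$ we can choose rates with $\theta_mR_m>1$ for all $m\ne N/2$.
\end{lem}

\begin{proof}
As a function of $\xi$, $R_m$ is smallest at $\xi=1/m$. This gives the first assertion, and the second when $m,m'\ge1$. For $m'=0$ the second is equivalent to $(m+1)\xi<(1+\xi)^m$, which holds for $m\geq 2$ since $1+m\xi+\xi^2>(m+1)\xi$.
\end{proof}

The next lemma will handle the middle layer, both for pulling and for pushing.

\begin{lem}\label{l:select}
Let $U$ be a set of size $n+1$, let $j\in U$, and let $w:2^U\to[0,\infty)$ have support $X$. Let $\mu>0$ and $0<\theta\le1/2$, and let $\phi:[0,\infty)\to[0,1]$ be concave and non-decreasing, with
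\[\phi(1)\ge\theta\qquad\text{and}\qquad\phi(2)\ge\frac{\theta}{1-\theta}.\]
Let $P$ be the family of those $Z\in X$ with $j\notin Z$ which are disjoint from some $Z'\in X$ with $j\notin Z'$. Suppose that
\[w(Z+j)\ge\phi(x)\big(w(Z)+w(Z+j)\big)\qquad\text{whenever } Z\in P\text{ and } x=1+\frac{n/2-|Z|}{\mu}>0.\]
Then $X$ has an intersecting subfamily of weight at least $\theta\, w(X)$.
\end{lem}

\begin{proof}
Let $Q$ consist of the members of $X\setminus P$ which avoid $j$. Each of them meets every member of $X$ which avoids $j$. Hence the family $J=\{Z\in X:j\in Z\}$ and the families
\[J_k=Q\cup\{Z\in P:|Z|>n-k\}\cup\{Z+j:Z\in P,\ |Z|\ge k\},\qquad 0\le k\le\lceil n/2\rceil,\]
are intersecting. For $0\le z<n/2$ put $\delta_z=(n/2-z)/\mu$ and $\nu_z=1-\theta/\phi(1+\delta_z)$. The numbers $\nu_z$ are non-increasing and lie in $[0,1-\theta]$. We can therefore choose $J$ with probability $\theta$, and some $J_k$ otherwise, in such a way that a $J_k$ with $k>z$ is chosen with probability $\nu_z$.

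A member of $Q$ is selected with probability $1-\theta\geq\theta$, and a member of $J$ with probability at least $\theta$. It remains to show that for each $Z\in P$ we select, in expectation, at least a $\theta$-fraction of $w(Z)+w(Z+j)$.

If $|Z|=n/2$, then $Z+j$ is always selected and the fraction is at least $\phi(1)$. If $|Z|=z<n/2$, it is at least $(1-\nu_z)\phi(1+\delta_z)=\theta$. Finally let $|Z|=n-z>n/2$, write $\delta=\delta_z$, and extend $\phi$ by zero to negative arguments. Now $Z+j$ is always selected and $Z$ is selected with probability $\nu_z$. The fraction is at least $\nu_z+(1-\nu_z)\phi(1-\delta)$, which is at least $\theta$ if
\[(1-\theta)\phi(1+\delta)+\theta\phi(1-\delta)\ge\theta.\]
This holds for $\delta=0$ and for $\delta\ge1$ by hypothesis, and for $0<\delta<1$ by concavity.
\end{proof}

We now prove Theorem~\ref{t:target} by induction on $s$. Let $(G,s,p)$ be a target. Applying the induction hypothesis after normalizing, we see that
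\begin{equation}\label{e:ind}
\begin{gathered}
\text{if $(G',s-1,\bar p)$ has weight at least $W$, then $N$ is odd, $N\ge3$,}\\
\text{and $m(e)\ge2$ for some $e\in G'$.}
\end{gathered}
\end{equation}

If $N<0$, then $\{e-s:e\in G\}$ is $t$-intersecting by~\eqref{e:tight}, and its weight under $\bar p$ is at least $W$. This contradicts~\eqref{e:ind}, so $N\ge0$.

The complete $r$-graph on $2r-t$ vertices is $t$-intersecting, so
\begin{equation}\label{e:clique}
\sigma_r(q_1,\dots,q_{2r-t})\le W\quad\text{for every probability vector $q$,}
\end{equation}
and equality requires $q$ to be uniform. If $p_\infty=0$ then $W\le\sigma_r(p_1,\dots,p_s)$. In this case $s=2r-t$, $p$ is uniform and $G=F_{r-t}$, as required. From now on let $p_\infty>0$.

Suppose that $N\geq3$ is odd, and take the rates from Lemma~\ref{l:rates}. Comparing~\eqref{e:old} and~\eqref{e:new}, we obtain a pull of weight greater than $W$ unless $B=\emptyset$ and $m(e)\le1$ for all $e\in A$. In the latter case $(A,s-1,\bar p)$ contradicts~\eqref{e:ind}. Hence $N$ is even or $N=1$, and by~\eqref{e:ind}
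\begin{equation}\label{e:nopull}
\text{every pull of $(G,s,p)$ has weight less than $W$.}
\end{equation}
In particular $B\ne\emptyset$. Also $B_m=\emptyset$ for $m>N$, since for $e\in B_m$ we could add $e-s$ to $G$ by~\eqref{e:tight}.

In this paragraph, and in Claims~\ref{c:push} and~\ref{c:pull}, we assume that $N=2M$ is even. By~\eqref{e:nopull} and Lemma~\ref{l:rates} we have $B_M\ne\emptyset$. The members of $B_M$ have size $(s+t)/2$. Let $\ell\le s$ be the largest integer such that $G$ is invariant under all permutations of $[\ell]$. Since $[\min(r,s)]\in G$, Maclaurin's inequality gives $p_1=\dots=p_\ell$. If $\ell\ge s-1$, then symmetry and shifting show that $G$ contains all sets of size $(s+t)/2$. So $G=F_i$ with $s=t+2i$, and $\ell=s$. If moreover $i\ge r-t-1$, then $w(G)$ equals $\sigma_r(p_1,\dots,p_s)$ or $\sigma_r(p_1,\dots,p_s,p_\infty)$, and is less than $W$ by~\eqref{e:clique}. Thus the theorem holds when $\ell\geq s-1$.

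We assume from now on that $\ell\le s-2$ if $N$ is even, and aim for a contradiction. Put
\begin{gather*}
L=\ell+1,\qquad \rho=\frac{p_L}{p_1},\qquad\eta=1-\rho,\qquad \bar h=\frac{\ell+t}2,\qquad \nu=1-\frac{\bar h}L=\frac{\ell-t+2}{2L},\\
T(h)=\Big(1-\frac hL\Big)\Big(1-\frac\eta L\Big)^{-h},\qquad \gamma=(M+1)\xi,\qquad
\theta^*=\min\Big\{\frac\gamma{1+\gamma},\frac{2\gamma}{1+4\gamma}\Big\}.
\end{gather*}
The first claim expresses the fact that pushing does not increase the weight.

\begin{claim}\label{c:push}
We have $\ell\ge t$ and $T(\bar h)\ge\theta^*$.
\end{claim}

\begin{proof}
Let $C$ consist of the sets $e\in G$ such that $L\notin e$ and $e-u+L\notin G$ for some $u\in e\cap[\ell]$. As $G$ is shifted, $G\setminus C$ is invariant under permutations of $[L]$, and so $C\ne\emptyset$. The family $C$ is a union of \emph{blocks}
\[(h,Z)=\{Y\cup Z: Y\subseteq[\ell],\ |Y|=h\},\qquad 1\le h\le\ell,\quad Z\subseteq[L+1,s].\]
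To \emph{complete} a block is to let $Y$ range over all $h$-subsets of $[L]$. Two blocks $(h,Z)$ and $(h',Z')$, possibly equal, \emph{clash} if $h+h'=\ell+t$ and $Z\cap Z'=\emptyset$.

Select some blocks with no clash among them, complete these, and delete the other blocks from $G$. The resulting family $G'$ is $t$-intersecting. Indeed, a pair with one member in $G\setminus C$ is carried to a pair of members of $G$ by a permutation of $[L]$. If members of two completed blocks share fewer than $t$ elements, then $h+h'-\ell+|Z\cap Z'|=t$, and the original blocks contain sets $e,f$ with $|e\cap f|=t$. An element of $Z\cap Z'$ could be replaced by $L$ in $e$, so $Z\cap Z'=\emptyset$ and the blocks clash.

Now replace $p_1,\dots,p_L$ by their average $p_1(1-\eta/L)$. The weight of $G\setminus C$ does not decrease. Completing $(h,Z)$ and averaging multiplies its weight by $1/T(h)$. Bernoulli's inequality gives $T(h)<1$ for $1\le h\le\ell$. Moreover $T$ is concave on $[0,L]$: with $\kappa=-\ln(1-\eta/L)\le1/\ell$, the sign of $T''(h)$ is that of $\kappa((L-h)\kappa-2)\le0$.

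Suppose that the claim fails. We select blocks at random so that, for each $h$ which occurs, the expected selected fraction of the weight of the blocks $(h,Z)$ exceeds $T(h)$. This yields a system of weight greater than $W$, a contradiction.

Blocks with $h<t$ clash with nothing, and we select them all. This finishes the argument if $\ell<t$, so let $\ell\ge t$ and $T(\bar h)<\theta^*<1/2$. If $h\ne h'$ and $h+h'=\ell+t$, then $T(h)+T(h')\le2T(\bar h)<1$. We select either all blocks $(h,Z)$ or all blocks $(h',Z)$, with probabilities exceeding $T(h)$ and $T(h')$.

It remains to treat $h=\bar h$, when this is an integer. We apply Lemma~\ref{l:select} with
\[U=[L+1,s],\quad j=s,\quad n=s-\ell-2,\quad\mu=M+1,\quad\phi(x)=\frac{\gamma x}{1+\gamma x},\quad\theta=\theta^*,\]
where $w(Z)$ is the weight of $(\bar h,Z)$ if this is a block of $C$, and zero otherwise. The conditions on $\phi(1)$ and $\phi(2)$ hold by the definition of $\theta^*$. Let $Z\in P$ be disjoint from $Z'$ as in the lemma. The sets in $(\bar h,Z)$ have $m(e)=M+1+n/2-|Z|=\mu x$. If $x>0$, then $(\bar h,Z+s)\subseteq G$ by monotonicity. It is a block of $C$, because a set $Y\cup Z\cup\{L,s\}$ with $Y\subseteq[\ell]$ and $|Y|=\bar h-1$ meets some member of $(\bar h,Z')$ in only $t-1$ elements. Hence $w(Z+s)=\mu x\xi\,w(Z)=\gamma x\,w(Z)$, as the lemma requires. We obtain blocks with no clash which carry a fraction at least $\theta^*>T(\bar h)$ of the weight.
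\end{proof}

Let $\psi(x)=x/(x+\rho(1-x))$, which is concave and increasing on $[0,1]$. Note that $1/L\le\nu\le1/2$. By Bernoulli's inequality and Claim~\ref{c:push},
\begin{equation}\label{e:psi}
\psi(\nu)=\frac\nu{1-\eta(1-\nu)}\ge T(\bar h)\ge\theta^*.
\end{equation}
Put $\theta=\min\{\theta^*,2/5\}$.

\begin{claim}\label{c:pull}
There is an admissible $I_*\subseteq B_M$ with $w(I_*)\ge\theta\beta_M$.
\end{claim}

\begin{proof}
Let $\omega=\theta/(1-\theta)\le2/3$. We first show that $\psi(2\nu)\ge\omega$. If not, then $2\nu(1-\omega)<\omega\rho(1-2\nu)$, so $\nu<1/2$ and $\rho>\nu/(1-2\nu)$. By~\eqref{e:psi} we also have $\omega\rho(1-\nu)\le\nu$. Together these give $2\omega(1-\nu)>1$, whence
\[\nu<\frac14,\qquad\theta>\frac1{3-2\nu},\qquad\bar h>3L\nu\ge3.\]
Bernoulli's inequality with exponent $\bar h/2$ now yields
\[T(\bar h)\le\frac\nu{(1-\eta(1-\nu)/2)^2}<\frac{4\nu(1-2\nu)^2}{(1-3\nu^2)^2}<\frac1{3-2\nu},\]
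where the last step follows from the identity
\[(1-3\nu^2)^2-4\nu(3-2\nu)(1-2\nu)^2=(1-6\nu+7\nu^2)^2+4\nu^3(1-2\nu).\]
This contradicts Claim~\ref{c:push}.

We may therefore try to apply Lemma~\ref{l:select} with
\[U=[L,s-1],\quad j=L,\quad n=s-\ell-2,\quad\mu=L\nu,\quad\phi(x)=\psi(\min\{\nu x,1\}),\]
where $w(Z)$ is the total weight of the sets $e\in B_M$ with $U\setminus e=Z$. By~\eqref{e:tight}, an intersecting subfamily of $X$ corresponds to an admissible subfamily of $B_M$. It remains to check the hypothesis on $P$.

Let $Z\in P$ be disjoint from $Z'$ as in the lemma, and let $e,f\in B_M$ correspond to $Z,Z'$. The set $e$ misses $d=(s-t)/2-|Z|=\mu x$ elements of $[\ell]$. Suppose that $x>0$, pick $u\in[\ell]\setminus e$, and let $g=e-L+u\in G$. Then $g\cup f\supseteq[L,s]$. As long as $g\cup f$ misses a vertex $u'\in[\ell]$, we have $|g\cap f|>t$, and we can replace an element of $(g\cap f)-s$ by $u'$ in $f$. The new set lies in $G$ by shifting or by symmetry. Eventually $|g\cap f|=t$ with $s\in g\cap f$, and so $g\in B_M$. Thus $Z+L\in X$, and
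\[\frac{w(Z+L)}{w(Z)}=\frac{\binom\ell{d-1}}{\rho\binom\ell d}=\frac d{\rho(L-d)}.\]
Equivalently, $w(Z+L)/(w(Z)+w(Z+L))=\psi(d/L)=\phi(x)$, as required.
\end{proof}

We finish the proof in four cases. In the first two we pull, and in the last two we compare with the complete $r$-graph.

\medskip\noindent{\bf Case 1: $N\ge4$ is even.}

By Claim~\ref{c:pull} and Lemma~\ref{l:rates} there is a pull $(G',s-1,\bar p)$ of weight at least $W-\beta_M+R_Mw(I_*)$, in which the sets with $m(e)=M+1$ have weight at least $R_Mw(I_*)$. If $\gamma\le1/2$ then $\theta=\gamma/(1+\gamma)$ and $\theta R_M\ge1$, contrary to~\eqref{e:nopull}. So let $\gamma>1/2$. With $y=\gamma/3\ge\xi$ we have
\[\theta=\min\Big\{\frac{6y}{1+12y},\frac25\Big\},\qquad R_M\ge\max\Big\{\frac{(1+y)^3}{3y},\frac94\Big\}.\]

Normalize $G'$ and pull again, marking the new parameters with primes. We have $N'=2M+1$, so there is no middle layer, and $\xi'\ge\xi/(1+\xi)$. Use the rates of Lemma~\ref{l:rates}, except that $\theta'_M=1/R'_M$ and $\theta'_{M+1}=1-1/R'_M$. No term of~\eqref{e:old} decreases on passing to~\eqref{e:new}. The terms which contain the sets with $m(e)=M+1$ are multiplied by at least
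\[g=\min\Big\{\theta'_{M+1}R'_{M+1},\ \frac{(1+\xi')^{M+1}}{1+(M+1)\xi'}\Big\}\ge\min\Big\{\frac59\cdot\frac{64}{27},\ \frac{(1+2y)^3}{(1+y)^2(1+4y)}\Big\}.\]
Here we used that $(1+\xi')^m/(1+m\xi')$ increases with $m$, that $(1+z/3)^3/(1+z)$ increases with $z$, and that $(M+1)\xi'\ge3y/(1+y)$. We obtain a system of weight at least $W+(g\theta R_M-1)\beta_M$. It suffices to show that $g\theta R_M>1$.

First, $\theta R_M\ge9/10$, because $20(1+y)^3-9(1+12y)\ge11-48y+60y^2>0$. This deals with the first term in the bound on $g$. For the second term we need $2(1+y)(1+2y)^3$ to exceed both $15y(1+4y)$ and $(1+12y)(1+4y)$. The two differences are at least
\[10y(2y-1)^2+(16y^2-11y+2)\qquad\text{and}\qquad\tfrac52y(4y-1)^2+(8y^2-\tfrac92y+1),\]
and both quadratics in parentheses are positive. This completes Case 1.

\medskip
For the remaining cases we use the optimality of $p$. The partial derivatives of $w_p(G)$ with respect to $p_s$ and $p_\infty$ are equal, which means that
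\begin{equation}\label{e:kkt}
\sum_m(1-m\xi)\beta_m=\xi^2\sum_{e\in A}m(e)(m(e)-1)\,w(e).
\end{equation}
Let $\tau_m=\frac{(m+1)\xi}{2(1+\xi)}$, so that $\tau_mR_m\ge(1+m\xi)/2$. Since $(1+\xi)^m\ge1+m\xi+\binom m2\xi^2$, it follows from \eqref{e:old}, \eqref{e:new} and~\eqref{e:kkt} that
\begin{equation}\label{e:gain}
\mathbb E\,w_{\bar p}(G_I)-W\ge\sum_m\Big(\theta_mR_m-\frac{1+m\xi}2\Big)\beta_m\ge\sum_m(\theta_m-\tau_m)R_m\beta_m.
\end{equation}

\medskip\noindent{\bf Case 2: $N=0$ and $\xi\le4$, or $N=1$ and $\xi\le2$, or $N=2$ and $\xi\le2/3$.}

If $N=0$ then $\gamma=\xi$ and $\theta\ge\tau_0$. If $N=1$ then $\tau_0+\tau_1\le1$. If $N=2$ then $\tau_0+\tau_2\le1$, and $\gamma=2\xi$ gives $\theta\ge\tau_1$. Using Claim~\ref{c:pull} for the middle layer, we can in each case arrange that $\theta_m\ge\tau_m$ for all $m\le N$. Then~\eqref{e:gain} contradicts~\eqref{e:nopull}.

\medskip\noindent{\bf Case 3: $N=1$ and $\xi>2$, or $N=2$ and $\xi>2/3$.}

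Replace $\infty$ by $N$ vertices of probability $p_\infty/N$, and consider the complete $r$-graph on the resulting $2r-t$ vertices. Group its edges by their traces on $[s-1]$, and compare with~\eqref{e:old}. Write $E_m=\sigma_m(\xi,1)$ if $N=1$, and $E_m=\sigma_m(\xi,\frac12,\frac12)$ if $N=2$.

For $e\in A$ with $m(e)=m$, the edges with trace $e$ have weight $m!\,E_mw(e)$, in place of $(1+m\xi)w(e)$. There is no loss for $m\le1$. The loss is at most $w(e)$ for $m=2$, and at most $(1+m\xi)w(e)$ for $m\ge3$. As $\xi\ge2/3$, it is always at most $\frac34m(m-1)\xi\,w(e)$. By~\eqref{e:kkt} the total loss on $A$ is at most $\frac3{4\xi}\sum_m(1-m\xi)\beta_m$.

For $e\in B_m$, the edges with trace $e-s$ have weight $m!\,E_{m+1}w(e)/\xi$. The total gain on $B$ is therefore $\beta_0/\xi$ if $N=1$, and $\beta_0/\xi+\beta_1/(4\xi)-\beta_2/2$ if $N=2$. So the weight of the complete $r$-graph exceeds $W$ by at least
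\[\frac{\beta_0+3(\xi-1)\beta_1}{4\xi}\quad\text{if }N=1,\qquad\quad\frac{\beta_0+(3\xi-2)\beta_1+(4\xi-3)\beta_2}{4\xi}\quad\text{if }N=2.\]
The first expression is positive, since $B\neq\emptyset$. For $N=2$, the family $(G\setminus B_0)\cup\{e-s:e\in B_2\}$ is $t$-intersecting by~\eqref{e:tight}, and has weight $W-\beta_0+\beta_2/(3\xi)$ under $p$. Hence $\beta_2\le3\xi\beta_0$. Since $3\xi(3-4\xi)<1$ for $\xi>2/3$, and $\beta_1>0$, the second expression is positive too. This contradicts~\eqref{e:clique}.

\medskip\noindent{\bf Case 4: $N=0$ and $\xi>4$.}

Here $B=B_0$. For each $u\in[s-1]$ the family $\{e\in B:u\notin e\}$ is admissible. By~\eqref{e:nopull} and~\eqref{e:gain} its weight is less than $\tau_0\beta_0<\beta_0/2$. Averaging over $u$, and using $L\le s-1$, we get
\[\nu\le\frac{s-t}{2(s-1)}<\tau_0,\qquad\text{so}\qquad\frac\nu{1-\nu}<\frac\xi{2+\xi}.\]
On the other hand, \eqref{e:psi} says that $\frac\nu{\rho(1-\nu)}\ge\frac{2\xi}{1+2\xi}$. Therefore
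\begin{equation}\label{e:ratio}
\frac{p_s}{p_1}\le\rho<\frac{1+2\xi}{2(2+\xi)}.
\end{equation}

Consider the complete $r$-graph on $[s]$, with the probability of $s$ raised to $p_s+p_\infty$, and again group its edges by their traces on $[s-1]$. A set $e\in A$ loses nothing if $m(e)\le1$, and loses $(1+m(e)\xi)w(e)$ otherwise. The gain on $B$ is $\beta_0/\xi=\xi\sum_{e\in A}m(e)(m(e)-1)w(e)$, by~\eqref{e:kkt}. This covers the loss for $m(e)\ge3$, and all but $w(e)$ of it for $m(e)=2$. By~\eqref{e:kkt} again, the net loss is at most $\beta_0/(2\xi^2)$.

We recover this from edges which are missing in $G$. Write
\[w_p(G)=W_0+p_1W_1+p_sW_s+p_1p_sW_{1s},\]
where the four coefficients do not involve $p_1$ or $p_s$. Equality of the partial derivatives in $p_1$ and $p_s$ gives $W_1-W_s=(p_1-p_s)W_{1s}$. As $G$ is shifted, $W_1-W_s$ is a sum over the sets $f\subseteq[2,s-1]$ with $f+1\in G$ and $f+s\notin G$. If such an $f$ has size less than $r-1$, then $f+1+s\in G$, so these sets contribute at most $p_\infty W_{1s}$ in total. The sets of size $r-1$ thus contribute at least $(p_1-p_s-p_\infty)W_{1s}$, and the corresponding edges $f+s$ have not been counted above. Also $p_1p_sW_{1s}\ge w(\{e\in B:1\in e\})>\beta_0/2$. By~\eqref{e:ratio} these edges have weight at least
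\[(p_s+p_\infty)(p_1-p_s-p_\infty)W_{1s}>\frac{\xi+1}\xi\cdot\frac{\xi-1}{2\xi(2+\xi)}\cdot\frac{\beta_0}2>\frac{\beta_0}{2\xi^2},\]
where the last step uses $\xi>4$. This contradicts~\eqref{e:clique} and completes the proof of Theorem~\ref{t:target}. \qed

\section{Stability: Proof of Theorem~\ref{t:main}}\label{s:stab}

Let $r,a,b,t$ be as in Theorem~\ref{t:main}, and write $K=K^{(r)}_{a,b}$ and $\lambda=\lambda_{r,t}$. Let $d(H)$ be the least number of edges whose deletion makes $H$ a subgraph of a Frankl blowup.

\subsection{Reduction to local stability}
We combine symmetrization with a local statement, in the manner of~\cite{Pik,NY,LMR}. The local statement is as follows.

\begin{thm}\label{t:local}
There is $\eps_0>0$ such that the following holds for large $n$. If $H$ is a $K$-free $r$-graph on $n$ vertices with minimum degree at least $(1-\eps_0)r\lambda n^{r-1}$ and $d(H)\le\eps_0n^r$, then $d(H)=0$.
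\end{thm}

We first show that the assumption on $d(H)$ can be dropped.

\begin{thm}\label{t:degree}
There is $\eps>0$ such that, for large $n$, every $K$-free $r$-graph on $n$ vertices with minimum degree at least $(1-\eps)r\lambda n^{r-1}$ is a subgraph of a Frankl blowup.
\end{thm}

\begin{proof}[Proof assuming Theorem~\ref{t:local}]
Let $\eps\ll\eps_0,c$, where $c$ is from Theorem~\ref{t:lag}. By the hypergraph removal lemma~\cite{Gow,NRS,RS} and a theorem of Erd\H{o}s~\cite{Erd}, a $K$-free $r$-graph can be made $K$-hom-free by deleting $o(n^r)$ edges. In view of Theorem~\ref{t:local}, it is enough to show that $d(H)<\eps_0n^r/4$ for every $K$-hom-free $H$ with $|H|\ge(\lambda-2\eps)n^r$.

Call two vertices \emph{twins} if they have the same link. Suppose that no edge meets both of two twin classes. Give the vertices of the class of smaller degree, one at a time, the link of the other class. Each step keeps the $r$-graph $K$-hom-free, does not decrease its size, and changes $d$ by at most $n^{r-1}$. The number of twin classes drops, so by repeating this we reach a blowup $H^*$ of an $r$-graph $H_0$ which covers pairs. By Lemma~\ref{l:hom}, $H_0$ is $t$-intersecting, and $|H|\le|H^*|\le\lambda(H_0)n^r$. Theorem~\ref{t:lag} now gives $d(H^*)=0$. The same argument shows that a $K$-hom-free $r$-graph on any number $m$ of vertices has at most $\lambda m^r$ edges.

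If $d(H)\ge\eps_0n^r/4$, then some intermediate $r$-graph $H'$ has $\eps_0n^r/4\le d(H')\le\eps_0n^r/2$. Repeatedly delete from $H'$ a vertex of degree less than $(1-\eps_0)r\lambda m^{r-1}$, where $m$ is the current number of vertices. The nonnegative quantity $\lambda m^r-|H'|$ starts at most at $2\eps n^r$, and each step reduces it by at least $\eps_0r\lambda m^{r-1}-O(m^{r-2})$. So the process stops after $O(\eps/\eps_0)n$ steps, and Theorem~\ref{t:local} applies to what remains. Hence the original $H'$ has $d(H')=O(\eps/\eps_0)n^r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The lower bound is in Lemma~\ref{l:hom}. Adding a vertex to the part of a vertex of maximum degree shows that $\ff_{r,t}(m)-\ff_{r,t}(m-1)\ge(1-o(1))r\lambda m^{r-1}$. Fix $n_1$ large, and let $H$ be $K$-free on $n>n_1+\binom{n_1}r$ vertices with $|H|\ge\ff_{r,t}(n)$. While the number $m$ of vertices exceeds $n_1$, delete a vertex of degree less than $(1-\eps)r\lambda m^{r-1}$ if there is one. Each step increases the integer $|H|-\ff_{r,t}(m)$, so we stop before reaching $m=n_1$. By Theorem~\ref{t:degree} the final $r$-graph is a subgraph of a Frankl blowup. Thus no vertex was deleted, $|H|=\ff_{r,t}(n)$, and $H$ is a Frankl blowup.
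\end{proof}

\subsection{Local stability: Proof of Theorem~\ref{t:local}}
As in~\cite{BNY}, we show that every vertex behaves like a typical vertex of some part. Choose constants $1/n\ll\eps_0\ll\delta\ll1/r$. Implicit constants depend only on $r$.

Let $Q$ be a Frankl blowup with $|H\setminus Q|\le\eps_0n^r$. Denote its parts by $V_1,\dots,V_s,V_\infty$, where $s=t+2i$, and put $k=t+i$. Since $|H|\ge(1-\eps_0)\lambda n^r$ and $|Q|\le\lambda n^r$, we have $|Q\setminus H|\le2\eps_0n^r$. By compactness, $i$ is optimal and the proportions of the parts are close to a distribution $p$ with $w_p(F_i)=\lambda$. Corollary~\ref{c:opt} shows that $p_1,\dots,p_s>0$. By Theorem~\ref{t:target}, either $k\le r-2$ and $p_\infty>0$, or $k=r$ and $p_\infty=0$. In the second case we move $V_\infty$ into $V_1$ and discard the index $\infty$. Now every part has size $\Omega(n)$.

We call the indices of the parts \emph{classes}, and those in $[s]$ \emph{finite}. The \emph{type} of a set of vertices is the multiset of their classes. A type of size $r$ is \emph{valid} if it has at least $k$ finite classes and repeats none of them. Two classes are \emph{compatible} unless they are the same finite class. Any two compatible classes occur together in a valid type.

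For a class $h$, let $L_h$ be the family of $(r-1)$-sets whose type becomes valid when $h$ is added. By the optimality of $p$ and Euler's identity, the partial derivative of $w_p(F_i)$ with respect to the probability of any class equals $r\lambda$. Hence
\begin{equation}\label{e:link}
|L_h|\le(r\lambda+\delta)n^{r-1}.
\end{equation}
Call a vertex $v$ \emph{$h$-regular} if $|L_h\setminus L_H(v)|\le\sqrt\delta\,n^{r-1}$. All but at most $\sqrt{\eps_0}\,n$ vertices $v$ are $h$-regular for the class $h$ with $v\in V_h$.

We find copies of $K$ as follows. Fix the images of some vertices of $K$, assign classes to the others, and map these independently and uniformly into their parts. The map is injective with probability $1-O(1/n)$. An edge of valid type fails to be mapped to an edge of $H$ with probability $O(\eps_0)$ if it has no fixed vertex. It fails with probability $O(\sqrt\delta)$ if it has exactly one fixed vertex, whose image is regular for the class assigned to it. Recall that $e\setminus e'$ and $f\setminus f'$ have $t-1$ vertices in total. We use these vertices to remove incompatible pairs from $e'\times f'$.

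\begin{claim}\label{c:regular}
No edge of $H$ contains two $h$-regular vertices with $h$ finite. If $\{v_1,\dots,v_r\}\in H$ and $v_j$ is $h_j$-regular for each $j$, then the type $\{h_1,\dots,h_r\}$ is valid.
\end{claim}

\begin{proof}
Suppose that $g\in H$ contains two $h$-regular vertices. Give $e$ and $f$ valid types which share exactly $t$ finite classes, including $h$. We can do this so that the only incompatible pair in $e'\times f'$ is the pair of class $h$. Map the cross edge through this pair onto $g$, sending the pair to the two regular vertices, and give valid types to the other cross edges. With positive probability we obtain a copy of $K$.

For the second assertion, we now know that no finite class is repeated. If there are fewer than $k$ finite classes, map $e$ onto $\{v_1,\dots,v_r\}$, and give $f$ a valid type which shares at most $t-1$ finite classes with $e$. All pairs in $e'\times f'$ can be made compatible, and we again obtain a copy of $K$.
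\end{proof}

\begin{claim}\label{c:all}
Every vertex $v$ is $h$-regular for some class $h$.
\end{claim}

\begin{proof}
Call a type of size $r-1$ \emph{dense} if $L_H(v)$ contains at least $\delta n^{r-1}$ sets of this type. By Claim~\ref{c:regular}, a dense type repeats no finite class. Let $u\in e$. There is no assignment of classes to $V(K)-u$ in which $g-u$ has a dense type for every edge $g\ni u$, and all other edges have valid types. Indeed, map $u$ to $v$. There are at most $r+1$ edges through $u$, and they are otherwise disjoint, so all of them are mapped into $H$ with probability at least $\delta^{r+1}$. The other edges fail with probability $O(\eps_0)$, and we would find a copy of $K$.

Suppose that a dense type $\tau$ has at most $k-2$ finite classes. Then $2\le k\le r-2$. For $t=1$ this would mean that $r\ge4$ and some $i\ge1$ is optimal, contrary to Theorem~\ref{t:BNY}. So $t\ge2$ and $a<r$. Take $u\in e\setminus e'$, give $e-u$ the type $\tau$, and give $f$ a valid type sharing at most $t-2$ finite classes with $\tau$. All pairs in $e'\times f'$ can be made compatible, which gives a forbidden assignment. Hence every dense type has at least $k-1$ finite classes.

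Suppose next that a dense type $\tau$ has exactly $k-1$ finite classes, and that every finite class occurs in some dense type. If $k<r$ then $\infty$ occurs in $\tau$, so in fact every class occurs in a dense type. Take $u\in e'$, give $e-u$ the type $\tau$, and give $f$ a valid type sharing $t-1$ finite classes with $\tau$. All pairs in $(e'-u)\times f'$ can be made compatible. For $u'\in f'$, complete the cross edge through $u$ and $u'$ using a dense type which contains the class of $u'$. This is again a forbidden assignment.

So either some finite class $h$ occurs in no dense type, or every dense type has at least $k$ finite classes. In the latter case $k<r$, since dense types exist, and we put $h=\infty$. In both cases all sets of dense type lie in $L_h$. Thus $|L_H(v)\setminus L_h|=O(\delta)n^{r-1}$. The minimum degree condition and~\eqref{e:link} give $|L_h\setminus L_H(v)|=O(\delta)n^{r-1}$, and so $v$ is $h$-regular.
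\end{proof}

By Claim~\ref{c:all} we can partition $V(H)$ by placing each vertex in a class for which it is regular. By Claim~\ref{c:regular}, $H$ is a subgraph of the Frankl blowup given by this partition. This proves Theorem~\ref{t:local}. \qed

\section{Concluding Remarks}

\subsection*{The optimal Frankl family}
Theorem~\ref{t:lag} reduces the problem to comparing the polynomials in~\eqref{e:lambda}. We do not give a closed formula for the optimal $i$. Theorem~\ref{t:target} shows that $i=r-t-1$ is never optimal, so the complete $r$-graph on $2r-t$ vertices is extremal when $t\ge r-1$.

It is reported in~\cite{BNY} that $i=0$ can fail to be optimal for large $t$, even when $r$ is much larger than $t$. This happens already for $t=4$. As $r\to\infty$ we have
\[r!\max_xP_0(x)\to e^{-4},\qquad r!\,P_1\Big(\frac5{6r}\Big)\to\frac{41}6\Big(\frac56\Big)^5e^{-5}>e^{-4},\qquad r!\max_xP_{r-4}(x)\to0.\]
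So for large $r$ the extremal $r$-graphs for $K^{(r)}_{r-3,r}$ have $0<i<r-t$. They resemble neither construction in Theorem~\ref{t:old}.

\subsection*{A fixed number of vertices}
Theorem~\ref{t:lag} concerns the supremum over all orders. We do not know whether, for every fixed $n$, a Frankl family maximizes the Lagrangian among $t$-intersecting $r$-graphs on $n$ vertices. Our pulling step uses the fact that the probability at $\infty$ can be spread over arbitrarily many vertices.

\end{document}
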